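# SHARP BELAVKIN–KOLOKOLTSOV WATCH-DOG EFFECTS UNDER ARBITRARY INTERACTIVE CONTROL. A TWO-LEVEL PRINCIPLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a bounded feedback control can spread a continuously observed quantum state. For every bounded observable, the worst-case mean dispersion equals, up to constant factors, an explicit function of two spectral points maximized over the spectrum. At measurement accuracy $\lambda$ it has order $\lambda^{-2}$ on a continuous screen and $\lambda^{-4}\log\lambda$ on a lattice. For a fixed Hamiltonian on a finite lattice the leading constant is computed. Applications to stochastic mobilevision are discussed.

## I. INTRODUCTION (THE PROBLEM, EARLIER WORK AND GENERAL DISCUSSION)

In *stochastic mobilevision* (Juriev 1994) an image evolves by a Belavkin equation. The drift is steered by the observer, and the noise acts as a continuous measurement of accuracy $\lambda$. The drift may spread the details of the image, while the measurement contracts them. The *watch-dog effect* means that the mean dispersion stays small for all large times. The same question arises for any observed quantum system under feedback.

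Juriev's Main Theorem states that the long-time mean dispersion of the coordinate tends to zero as $\lambda\to\infty$ and a nonlocality parameter $q_R$ tends to $0$. It gives no rate. It rests on his Lemma 1, a law $K\lambda^{-2}$ for the measured current, sketched by scaling from results of Kolokoltsov (1993). The sketch assumes a slowly evolving stationary measure, and Juriev points out that this is a gap.

Later work has mostly concerned fixed Hamiltonians (see Kolokoltsov 2026 for a survey). Localization of a free particle was studied by Kolokoltsov (1998) and Bassi *et al* (2010). In a fixed finite dimension, strongly measured trajectories approach a jump process on the eigenstates (Bauer *et al* 2015, Benoist *et al* 2021). For repeated measurements, Ballesteros *et al* (2019) bound the distance to such a process. A two-level system with constant coefficients reduces to a one-dimensional diffusion, whose stationary law can be written down. In classical filtering of a Markov chain with rare jumps, the error is known to carry a logarithmic factor (Khasminskii & Zeitouni 1996, Golubev 2000).

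Two problems are left by these works:

1) to bound the dispersion uniformly over all controls, however fast they vary, and over all sizes of the lattice;
2) to find its true order, including the passage from a lattice to the continuum.

This paper solves both. For controls of norm at most $M$ and an observable with spectrum $S$, the worst-case mean dispersion is comparable to
$$\Theta=\sup_{x\ne y\in S}\ \frac{M^2}{\lambda^4|x-y|^2}\,\log\Big(1+\frac{\lambda^4|x-y|^4}{M^2}\Big).$$
The constants do not depend on $S$, on the Hilbert space or on the initial state. We also find the exact lattice asymptotics for any number of levels. We know of no earlier form of the uniform estimate, or of the asymptotics beyond two levels.

## II. MATHEMATICAL SET UP (DEFINITION AND COMMENTS)

Let $Q=(Q_1,\dots,Q_d)$ be commuting bounded self-adjoint operators on a separable Hilbert space $\mathcal H$. Their joint spectrum $S\subset\mathbb R^d$ is assumed to have at least two points. Let $\mu_v$ be the spectral measure of a vector $v$; its mass is $\|v\|^2$. For a bounded Borel map $f:S\to\mathbb R^d$ and $v\neq0$ put
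$$\langle f\rangle_v=\frac1{\|v\|^2}\int f\,d\mu_v,\qquad D_f(v)=\frac1{\|v\|^2}\int|f-\langle f\rangle_v|^2\,d\mu_v .$$
For the identity map we write $\langle Q\rangle_v$ and $D_Q(v)$.

**Definition.** A *trajectory of accuracy $\lambda>0$ and speed $M>0$* is a continuous adapted process of unit vectors $\Phi_t$, on a filtered probability space with a $d$-dimensional Wiener process $W$, such that
$$d\Phi_t=b_t\,dt-\frac{\lambda^2}{2}|J_t-\langle J_t\rangle|^2\Phi_t\,dt+\lambda(J_t-\langle J_t\rangle)\Phi_t\cdot dW_t. \tag{1}$$
Means are taken in the state $\Phi_t$, and the following is required.

- The *control* $b_t$ is progressively measurable, $\operatorname{Re}(\Phi_t,b_t)=0$ and $\|b_t\|\le M$.
- The measured observable is $J_t=g_t(Q)$. Here $g_t:\mathbb R^d\to\mathbb R^d$ is progressively measurable, uniformly bounded and uniformly Lipschitz, and
$$\Big|\int_r^t\big(g_w(x)-g_w(y)\big)\,dw\Big|\ge(t-r)|x-y|\qquad(r<t,\ x,y\in S). \tag{2}$$

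The trajectory is *direct* if $J_t=Q$. The *worst-case coefficient* is
$$\kappa(Q,M,\lambda)=\sup\ \limsup_{t\to\infty}E\,D_Q(\Phi_t),$$
with the supremum over all direct trajectories.

*Remark 1.* Any adapted Hamiltonian with $\|H_t\|\le M$ gives a control $b_t=-iH_t\Phi_t$. More generally, take the Euler–Belavkin–Kolokoltsov formula of (Juriev 1994) with Belavkin's counterterm,
$$d\Phi=\big(A_t-\tfrac12\lambda^2J^2\big)\Phi\,dt+\lambda J\Phi\,d\omega .$$
Normalize $\Phi$ and pass to the innovation $dW=d\omega-2\lambda\langle J\rangle dt$. This gives (1) with $b_t=(A_t-\operatorname{Re}\langle A_t\rangle)\Phi_t$ and $\|b_t\|\le\|A_t\|$. The field $A_t$ need not be skew-adjoint or slowly varying. Expectations refer to the law under which the innovation is a Wiener process.

*Remark 2.* Put $\ell=\sqrt M/\lambda$. Measuring length in units of $\ell$ and time in units of $1/M$ maps trajectories bijectively to trajectories with $\lambda=M=1$. Hence
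$$\kappa(Q,M,\lambda)=\ell^2\kappa(Q/\ell,1,1). \tag{3}$$
In this notation
$$\Theta=\ell^2\sup_{x\neq y\in S}\varphi\big(|x-y|/\ell\big),\qquad\varphi(r)=r^{-2}\log(1+r^4).$$
The function $\varphi$ is bounded. It is comparable to $r^2$ for $r\le1$ and to $r^{-2}\log 2r$ for $r\ge1$.

Except in Lemma 4, the letters $c,C$ denote positive constants depending only on $d$.

## III. MATHEMATICAL ANALYSIS (LEMMAS, THE MAIN THEOREM AND DISCUSSION)

In Lemmas 1–3 we take $\lambda=M=1$. The method is to switch the control off at a time $r<t$ and to differentiate in $r$.

Fix $t$. We first make the standard passage to the linear equation (Barchielli & Gregoratti 2009). Put
$$dY_r=dW_r+2\langle J_r\rangle dr,\qquad\Lambda_r=\exp\Big(2\int_0^r\langle J\rangle\cdot dY-2\int_0^r|\langle J\rangle|^2dw\Big).$$
By Girsanov's theorem, $Y$ is a Wiener process on $[0,t]$ under $dP_0=\Lambda_t^{-1}dP$. Let $\chi_r=\Lambda_r^{1/2}\Phi_r$ and $\beta_r=\Lambda_r^{1/2}b_r$. Itô's formula gives
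$$d\chi_r=\beta_r\,dr-\tfrac12|J_r|^2\chi_r\,dr+J_r\chi_r\cdot dY_r,\qquad\|\beta_r\|\le\|\chi_r\|.$$
Also $EZ=E_0\|\chi_r\|^2Z$ for every $\mathcal F_r$-measurable $Z\ge0$.

Define
$$K_r=k_r(Q),\qquad k_r(x)=\exp\Big(\int_r^tg_w(x)\cdot dY_w-\int_r^t|g_w(x)|^2dw\Big).$$
By Kolmogorov's criterion we may take $k$ continuous in $(r,x)$, so $K_r$ is bounded and invertible. Itô's formula, applied to the adapted process $K_0^{-1}K_r\chi_r$, shows that $F_r=K_r\chi_r$ is absolutely continuous in $r$, with
$$\dot F_r=K_r\beta_r,\qquad F_t=\chi_t. \tag{4}$$
Throughout, $s=t-r$, and $N$ is a standard Gaussian vector in $\mathbb R^d$.

**Lemma 1.** *For each $r<t$ there is a random point $\xi_r\in S$ such that, for every $\mathcal F_r$-measurable vector $v$ and every nondecreasing $\Psi\ge0$,*
$$E_0[\mu_{K_rv}\mid\mathcal F_r]=\mu_v,\qquad E_0\Big[\int\Psi(|x-\xi_r|)\,\mu_{K_rv}(dx)\Bigm|\mathcal F_r\Big]\le\|v\|^2\,E\,\Psi\big(|N|/\sqrt s\big).$$

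*Proof.* We have $\mu_{K_rv}(dx)=k_r(x)^2\mu_v(dx)$. For fixed $x$, the factor $k_r(x)^2$ is a Girsanov density with conditional mean $1$. This gives the first claim.

Under $k_r(x)^2P_0$ the vector
$$B(x)=Y_t-Y_r-2\int_r^tg_w(x)\,dw$$
is independent of $\mathcal F_r$ and distributed as $\sqrt s\,N$. Let $\xi_r$ be the lexicographically first minimizer of $|B|$ on $S$. By (2),
$$2s|x-\xi_r|\le|B(x)-B(\xi_r)|\le2|B(x)|.$$
Integrating over $\mu_v(dx)$ gives the second claim. ∎

In the next two lemmas, $\Delta\ge0$ and $f:S\to\mathbb R^d$ satisfy
$$|f(x)-f(y)|\le2|x-y|\,\mathbf 1\{|x-y|\ge\Delta\}. \tag{5}$$
Put $\sigma=(1+\Delta)^{-1}$. Lemma 1 and the bound $E|N|^2e^{|N|^2/4}\le C$ give
$$E_0\big[\,\||f(Q)-f(\xi_r)|K_rv\|^2\mid\mathcal F_r\big]\le\gamma(s)^2\|v\|^2,\qquad\gamma(s)=Cs^{-1/2}e^{-\Delta^2s/8}. \tag{6}$$

**Lemma 2.** *For $t\ge1$,* $\ E\sqrt{D_f(\Phi_t)}\le C\sigma$.

*Proof.* Define
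$$\Gamma(u,v)^2=\frac12\iint|f(x)-f(y)|^2\mu_u(dx)\mu_v(dy).$$
Then $\Gamma$ is symmetric and is a bounded seminorm of $u\otimes v$. Moreover $\Gamma(u,u)=\|u\|^2\sqrt{D_f(u)}$. By (4),
$$E\sqrt{D_f(\Phi_t)}=E_0\Gamma(F_t,F_t)\le E_0\Gamma(F_{t-1},F_{t-1})+2\int_{t-1}^tE_0\Gamma(\dot F_r,F_r)\,dr .$$
For every $z\in\mathbb R^d$,
$$\Gamma(u,v)\le\||f(Q)-z|u\|\,\|v\|+\|u\|\,\||f(Q)-z|v\|.$$
Take $z=f(\xi_r)$. By Lemma 1, (6) and the conditional Cauchy–Schwarz inequality,
$$E_0[\Gamma(K_ru,K_rv)\mid\mathcal F_r]\le2\gamma(s)\|u\|\|v\|$$
for $\mathcal F_r$-measurable $u,v$. Since $\|\beta_r\|\le\|\chi_r\|$ and $E_0\|\chi_r\|^2=1$, we obtain
$$E\sqrt{D_f(\Phi_t)}\le2\gamma(1)+4\int_0^1\gamma(s)\,ds\le C\sigma.\qquad∎$$

**Lemma 3.** *For $t\ge2$,* $\ E\,D_f(\Phi_t)\le C\sigma^2\log(2+\Delta)$.

*Proof.* Let
$$G(u)=\|u\|^2D_f(u)=\min_z\||f(Q)-z|u\|^2 .$$
This function is smooth for $u\ne0$. Its derivative in the direction $v$ is $2\operatorname{Re}(v,|f(Q)-\langle f\rangle_u|^2u)$. Put $U_r=|f(Q)-\langle f\rangle_{F_r}|$. For $0<\tau\le1$, (4) and (6) give
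$$E\,D_f(\Phi_t)=E_0G(F_t)\le\gamma(\tau)^2+2\int_{t-\tau}^tE_0\,\|\dot F_r\|\,\|U_r^2F_r\|\,dr. \tag{7}$$

For $\vartheta>0$ the function $\Psi(y)=y^2(y-\vartheta)_+^2$ is convex and nondecreasing on $[0,\infty)$, and $y^2\le\vartheta y+\Psi(y)^{1/2}$. Hence
$$\|U_r^2F_r\|\le\vartheta\|U_rF_r\|+\|\Psi(U_r)^{1/2}F_r\|. \tag{8}$$

*The first term of (8).* We have $\|U_rF_r\|^2=G(F_r)\le\||f(Q)-\langle f\rangle_{\chi_r}|F_r\|^2$. By Lemma 1, the conditional mean of the right side given $\mathcal F_r$ is $G(\chi_r)$. Likewise $E_0[\|\dot F_r\|^2\mid\mathcal F_r]\le\|\chi_r\|^2$. Since $r\ge1$, Lemma 2 gives
$$E_0\|\dot F_r\|\|U_rF_r\|\le E_0\|\chi_r\|\sqrt{G(\chi_r)}=E\sqrt{D_f(\Phi_r)}\le C\sigma .$$

*The second term of (8).* For every $z$, convexity of $\Psi$ and Jensen's inequality give
$$\int\Psi(|f-\langle f\rangle_{F_r}|)\,d\mu_{F_r}\le\int\Psi(2|f-z|)\,d\mu_{F_r}.$$
Take $z=f(\xi_r)$ and $\vartheta=4a/\sqrt s$. By (5) and Lemma 1,
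$$E_0\|\Psi(U_r)^{1/2}F_r\|^2\le E\,\Psi(4|N|/\sqrt s)\le Cs^{-2}e^{-a^2/4}.$$

Now choose $a^2=8\log\frac e{\sigma\sqrt s}$. Both terms contribute at most $C\sigma a/\sqrt s$ to the integrand in (7). Integrating,
$$E\,D_f(\Phi_t)\le\gamma(\tau)^2+C\sigma\Big(\tau\log\frac e{\sigma\sqrt\tau}\Big)^{1/2}.$$
For $\Delta\le10$ take $\tau=1$. For $\Delta>10$ take $\tau=16\Delta^{-2}\log\Delta<1$. The two terms are then at most $C\Delta^{-2}$ and $C\Delta^{-2}\log\Delta$. ∎

*Comments on the proofs.* Estimating the first power of a two-copy norm, as in Lemma 2, resembles the exterior-square method of Benoist *et al* (2019). The use of Jensen's inequality to compare the conditional mean with a crude estimator follows Guo *et al* (2011, Proposition 5). The entropy balance in the next proof is a version of the identity of Duncan (1970).

Write $\overline X=T^{-1}\int_0^TEX_t\,dt$.

**Lemma 4.** *Let $\mathcal H=\mathbb C^n$, and let $Q$ be diagonal with distinct joint eigenvalues $x_1,\dots,x_n$. Consider a direct trajectory with $b_t=-iH_t\Phi_t$. Suppose $H_t$ is adapted, Hermitian, of norm at most $M$, and Lipschitz in $t$ with constant $M'$. Let $p_k=|(\Phi_t)_k|^2$. Then for $\lambda\ge2$ and all sufficiently large $T$,*
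$$\overline{D_Q}=\frac{8\log\lambda}{\lambda^4}\sum_{j\ne k}\frac{\overline{p_k|H_{jk}|^2}}{|x_j-x_k|^2}+O(\lambda^{-4}).$$
*The implied constant depends only on $S,M,M'$.*

*Proof.* In this proof constants may depend on $S,M,M'$, and averaged estimates hold for all large $T$. Put
$$\varepsilon=\lambda^{-2},\quad V=D_Q(\Phi_t),\quad q=\langle Q\rangle,\quad \Delta_{jk}=|x_j-x_k|,\quad\rho=\Phi\Phi^*.$$
Equation (1) gives
$$d\rho_{jk}=\Big(-i[H,\rho]_{jk}-\frac{\lambda^2}2\Delta_{jk}^2\rho_{jk}\Big)dt+\lambda\rho_{jk}(x_j+x_k-2q)\cdot dW. \tag{9}$$
The drift of $p_j$ is $\sum_kI_{jk}$, where $I_{jk}=2\operatorname{Im}(H_{jk}\rho_{kj})=-I_{kj}$.

Since $V=\sum_jp_j|x_j-q|^2=\frac12\sum_{j,k}p_jp_k\Delta_{jk}^2$, we have
$$\sqrt{p_j}\,|x_j-q|\le\sqrt V,\qquad p_j(1-p_j)\le CV,\qquad|\rho_{jk}|\le C\sqrt V\quad(j\ne k).$$
Apply Lemmas 2 and 3 after rescaling, with $f$ the identity and $\Delta=\min_{j\neq k}\Delta_{jk}/\ell$. They give
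$$\overline{\sqrt V}=O(\varepsilon),\qquad\overline V=O(\varepsilon^2\log\lambda). \tag{10}$$
We shall use repeatedly that the averaged drift of a bounded Itô process with bounded coefficients is $O(1/T)$.

*Step 1: entropy balance.* Apply Itô's formula to $-\sum_j(p_j+\delta)\log(p_j+\delta)$ and let $\delta\downarrow0$. Dominated convergence applies because $|I_{jk}|\le2M\sqrt{p_jp_k}$. We get
$$2\lambda^2\overline V=\frac12\sum_{j\ne k}\overline{I_{jk}\log(p_k/p_j)}+O(1/T), \tag{11}$$
where terms with $p_jp_k=0$ are read as zero.

*Step 2: a moment of order $3/2$.* Fix $j\ne k$ and put $z=|\rho_{jk}|$, $v=x_j+x_k-2q$. Since $|v|^2-\Delta_{jk}^2=4(x_j-q)\cdot(x_k-q)$,
$$z\,\big||v|^2-\Delta_{jk}^2\big|\le4V.$$
By (9), $z^2$ has drift $O(z)+\lambda^2z^2(|v|^2-\Delta_{jk}^2)$ and noise $2\lambda z^2v\cdot dW$. Hence the drift of $(z^2+\varepsilon^2)^{3/4}$ is at most
$$C(\sqrt z+\lambda^2V)-\tfrac38\lambda^2\Delta_{jk}^2\,z^4(z^2+\varepsilon^2)^{-5/4}.$$
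Also $z^4(z^2+\varepsilon^2)^{-5/4}\ge2^{-5/4}(z^{3/2}-\varepsilon^{3/2})$. Averaging and using (10), we obtain $\overline{z^{3/2}}=O(\varepsilon^{3/2})$. Since $z|\log(z/\varepsilon)|\le\varepsilon+2z^{3/2}\varepsilon^{-1/2}$, it follows that
$$\overline{z|\log(z/\varepsilon)|}=O(\varepsilon). \tag{12}$$

*Step 3: replacing the logarithm.* As $z^2=p_jp_k$,
$$\log\frac{p_k}{p_j}+2(p_k-p_j)\log z=(1+p_k-p_j)\log p_k-(1+p_j-p_k)\log p_j .$$
Here $0\le1+p_k-p_j\le2(1-p_j)$, and $\sqrt{p_k}\,|\log p_k|\le1$. The same bounds hold with $j,k$ exchanged. So $z$ times the right side is $O(\sqrt V)$.

By (10) and (12), we may therefore replace $\log(p_k/p_j)$ in (11) by $4(p_k-p_j)\log\lambda$, with an error $O(\varepsilon)$. By antisymmetry of $I$,
$$2\lambda^2\overline V=4\log\lambda\sum_{j\ne k}\overline{I_{jk}p_k}+O(\varepsilon). \tag{13}$$

*Step 4: the currents.* Let $Z=H_{jk}\rho_{kj}p_k$, so that $I_{jk}p_k=2\operatorname{Im}Z$. We have
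$$-i[H,\rho]_{kj}=iH_{kj}(p_k-p_j)+O(\sqrt V),\qquad p_k(p_k-p_j)=p_k+O(V).$$
The terms coming from $\dot H$ and from the drift of $p_k$ are $O(\sqrt V)$. The cross-variation of $\rho_{kj}$ and $p_k$ has density $2\lambda^2\rho_{kj}p_k\,v\cdot(x_k-q)=O(\lambda^2V)$. Thus the drift of $Z$ is
$$i|H_{jk}|^2p_k-\frac{\lambda^2}2\Delta_{jk}^2Z+O(\sqrt V+\lambda^2V).$$
Averaging and using (10),
$$\overline{I_{jk}p_k}=4\varepsilon\,\Delta_{jk}^{-2}\,\overline{p_k|H_{jk}|^2}+O(\varepsilon^2\log\lambda).$$
Substitution in (13) proves the lemma. ∎

**Lemma 5.** *Let $\lambda=M=1$ and let $x\neq y$ belong to $S$. There is a direct trajectory, driven by an adapted Hamiltonian of rank two and norm at most $1$, with*
$$\liminf_{T\to\infty}\overline{D_Q}\ge c\,\varphi(|x-y|).$$

*Proof.* First take $\mathcal H=\mathbb C^2$, $Q=\operatorname{diag}(1,0)$ and the Pauli matrix $H=\sigma_y$. By Lemma 4 there is an absolute constant $\nu_0\ge3$ such that, at every accuracy $\nu\ge\nu_0$,
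$$\liminf_{T\to\infty}\overline{p_1p_2}\ge4\nu^{-4}\log\nu. \tag{14}$$
We embed this system in the given one. The points $x,y$ need not be eigenvalues.

Let $\Delta=|x-y|$ and $\nu=\max(\nu_0,3\Delta/2)$. Let $\mathcal H_1,\mathcal H_2$ be the spectral subspaces of the closed balls of radius $\Delta/4$ about $x$ and $y$. They are nonzero and orthogonal. For unit vectors $e_i\in\mathcal H_i$ and a unit vector $\alpha\in\mathbb R^2$ put
$$y_i=\langle Q\rangle_{e_i},\qquad q=\alpha_1^2y_1+\alpha_2^2y_2,\qquad m=\frac{|y_1-y_2|^2}{\nu^2}\in\Big[\frac{\Delta^2}{4\nu^2},1\Big].$$
Consider the system
$$de_i=-\tfrac12|Q-y_i|^2e_i\,dt+(Q-y_i)e_i\cdot\big(dW-2(y_i-q)\,dt\big),$$
$$d\alpha_i=(-1)^im\,\alpha_{3-i}\,dt-\tfrac12|y_i-q|^2\alpha_i\,dt+\alpha_i(y_i-q)\cdot dW .$$
Its coefficients are locally Lipschitz. It preserves the subspaces and the three unit spheres, so it has a global solution. By Itô's product rule, $\Phi=\alpha_1e_1+\alpha_2e_2$ solves (1) with $J=Q$ and
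$$b=m(\alpha_1e_2-\alpha_2e_1)=-iH\Phi,\qquad H=im\,(e_2e_1^*-e_1e_2^*).$$

Now $y_1-q=\alpha_2^2(y_1-y_2)$ and $y_2-q=-\alpha_1^2(y_1-y_2)$. Introduce the time $\theta(t)=\int_0^tm\,dw$. In this time, $\nu^{-1}\int(y_1-y_2)\cdot dW$ is a Wiener process, and $\alpha$ is exactly a trajectory of the two-level system in (14).

Since $D_Q(\Phi)\ge\alpha_1^2\alpha_2^2|y_1-y_2|^2$,
$$\int_0^TD_Q(\Phi_t)\,dt\ge\nu^2\int_0^{T\Delta^2/(4\nu^2)}\alpha_1^2\alpha_2^2\,d\theta .$$
So (14) gives $\liminf\overline{D_Q}\ge\Delta^2\nu^{-4}\log\nu\ge c\,\varphi(\Delta)$. ∎

**Main Theorem.**

**(a)** *Every trajectory of accuracy $\lambda$ and speed $M$, from any initial state, satisfies*
$$E\,D_Q(\Phi_t)\le C\,\Theta\quad(t\ge2/M),\qquad E\,D_Q(\Phi_t)\le\frac C{\lambda^2}\Big(M+\frac1t\Big)\quad(t>0).$$

**(b)** *For all $Q$, $M$ and $\lambda$,*
$$c\,\Theta\le\kappa(Q,M,\lambda)\le C\,\Theta .$$

**(c)** *There is a constant $\mathsf K_d\in(0,\infty)$ with the following property. If $S$ is the closure of a nonempty bounded open set and $Q$ is the coordinate on $L^2(S)$, then*
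$$\lim_{\lambda\to\infty}\lambda^2\kappa(Q,M,\lambda)=\mathsf K_d\,M .$$

**(d)** *In the setting of Lemma 4, let $H$ be constant and let the graph $\{jk:H_{jk}\ne0\}$ be connected. Then for $\lambda\geq2$, every initial state and all sufficiently large $T$,*
$$\frac1T\int_0^TE\,D_Q(\Phi_t)\,dt=\frac{8\log\lambda}{n\lambda^4}\sum_{j\ne k}\frac{|H_{jk}|^2}{|x_j-x_k|^2}+O(\lambda^{-4}).$$

*Proof.* (a) Rescale to $\lambda=M=1$ and let $t\ge2$. Suppose first that some distance between points of $S$ lies in $[\frac12,2]$. Then $\Theta\ge c$, and Lemma 3 applies with $f$ the identity and $\Delta=0$.

Otherwise $|x-y|<\frac12$ is an equivalence relation on $S$, with finitely many compact classes. Let $\delta\le\frac12$ be the largest diameter of a class. If $\delta>0$, it is a distance between points of $S$, so in all cases $\delta^2\le C\Theta$. With only one class, $D_Q\le\delta^2$ and we are done.

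With several classes, let $\Delta\ge2$ be the least distance between them. Let $f$ send each class to one of its points. Then (5) holds and $|f(x)-x|\le\delta$. By Lemma 3,
$$E\,D_Q\le2\delta^2+2E\,D_f\le2\delta^2+C\varphi(\Delta)\le C\Theta .$$
For the second bound use $\Theta\le CM/\lambda^2$, and regard the trajectory as one of speed $\max(M,2/t)$.

(b) Combine (a), Lemma 5 and (3).

(c) The coefficient $\kappa$ is unchanged by translations of $S$. It increases with $S$, because a trajectory in $L^2(S')$ is also one in $L^2(S)$ when $S'\subset S$. Let $\mathsf K_d$ be the supremum of $\kappa(\cdot,1,1)$ over all balls. It is positive and finite by (b). The set $S/\ell$ lies in a ball, and it contains balls whose radii tend to infinity as $\ell\to0$. Now use (3).

(d) By (9), every limit point $\varrho$ of $\overline\rho$ as $T\to\infty$ satisfies
$$-i[H,\varrho]_{jk}=\tfrac12\lambda^2\Delta_{jk}^2\varrho_{jk}.$$
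Multiply by $\varrho_{kj}$ and sum. The left side vanishes, so $\varrho$ is diagonal. Then $H_{jk}(\varrho_{kk}-\varrho_{jj})=0$, and connectedness gives $\overline{p_k}\to1/n$. Apply Lemma 4. ∎

*Comment.* Part (b) is the two-level principle. Up to a constant factor, no strategy spreads the state more than a rotation between two well-chosen parts of the spectrum. For a cubic lattice of mesh $h$ filling a cube of side $L$, it gives
$$\kappa\asymp\begin{cases}L^2,&\ell\ge L,\\[2pt] M\lambda^{-2},&h\le\ell\le L,\\[2pt] M^2h^{-2}\lambda^{-4}\log(2h/\ell),&\ell\le h,\end{cases}$$
with constants depending only on $d$.

*Remark 3.* It also follows that $\kappa=o(\lambda^{-2})$ if and only if $S$ is finite. Indeed, an infinite compact set has arbitrarily small distances, and $\ell$ may be taken equal to any of them. Thus the law $K\lambda^{-2}$ with $K>0$ holds asymptotically for the worst case in the continuum, but it fails on every fixed finite lattice.

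We finally return to mobilevision, where the measured current is close to $J^\circ(u)=(Q-u)^{-1}$ and $u$ is the sight point.

**Corollary.** *Let $d=1$. Let $u_t$ be real and progressively measurable, with $0<a\le|x-u_t|\le R$ for all $x\in S$. Let $\Phi$ solve (1) with a control of speed $M$.*

*(i) Suppose $J_t=J^\circ(u_t)$, and $u_t$ moves arbitrarily outside the convex hull of $S$. Then*
$$E\,D_Q(\Phi_t)\le CR^4\,\frac{M+1/t}{\lambda^2}.$$

*(ii) Suppose $J_t=U_tJU_t^*$, where $J$ is bounded and self-adjoint, and $U_t$ is an adapted $C^1$ family of unitaries with $\|\dot U_t\|\le M'$. If $\|J_t-J^\circ(u_t)\|\le\eta$, then*
$$E\,D_Q(\Phi_t)\le CR^4\Big(\frac{M+M'+1/t}{\lambda^2}+\eta^2\Big).$$

*Proof.* (i) The functions $g_t(x)=-R^2/(x-u_t)$ satisfy (2). Apply (a) with accuracy $\lambda/R^2$ and Wiener process $-W$.

(ii) The process $U_t^*\Phi_t$ is a direct trajectory for the observable $J$, of speed $M+M'$. So (a) bounds $E\,D_{J_t}(\Phi_t)$. Since $|(x-u_t)^{-1}-(y-u_t)^{-1}|\ge|x-y|/R^2$ on $S$,
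$$D_Q\le R^4D_{J^\circ(u_t)}\le2R^4(D_{J_t}+\eta^2).\qquad∎$$

*Remark 4.* Case (ii) covers a fixed current and a current carried by translations of the sight point. It is a quantitative form of Juriev's Main Theorem and needs no stationary measure. The smallness of $\eta$ as $q_R\to0$ is a property of the model, which we take as given. If only Juriev's Lemma 2 is available (uniform smallness of $E(D_J-D_{J^\circ})$), its error term replaces $\eta^2$.

## IV. CONCLUSIONS (WHAT HAS BEEN PROVED)

First, the watch-dog effect holds for every bounded adapted control and every initial state. The bound $C(M+1/t)\lambda^{-2}$ is valid at all times and does not depend on the size of the screen or the lattice. Second, the worst-case dispersion is determined, up to constant factors, for every compact spectrum and every accuracy. Third, it is asymptotic to $\mathsf K_dM\lambda^{-2}$ in the continuum. For a fixed Hamiltonian on a finite lattice, the time-averaged dispersion has an explicit leading term of order $\lambda^{-4}\log\lambda$.

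## V. REMARKS ON APPLICATIONS AND GENERALIZATIONS

*Remarks on applications.* The theorem says how large the accuracy must be. For the details of an image to keep a mean-square size of order one pixel $h$ under all controls of speed $M$, an accuracy of order $\sqrt M/h$ is sufficient. On a screen much larger than a pixel it is also necessary. This resolution is reached in a time of order $1/M$.

*Remarks on generalizations.* A bounded adapted real potential $\mathcal V_t(Q)$ of any size may be added to the Hamiltonian without changing (a). It is removed by the unitary $\exp\big(i\int_0^t\mathcal V_w(Q)\,dw\big)$, which commutes with $Q$. Mixed initial states under Hamiltonian control are also covered by (a), through purification, because the constants do not depend on spectral multiplicities.

Unbounded kinetic energies and non-self-adjoint currents are not treated here. The value of $\mathsf K_d$ remains unknown.
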